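# Superscaling without scaling in quenched Lévy materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the transmittance $\varepsilon$ of the scatterers affects a constant-speed walk in a quenched structure. It was proposed, on the basis of a scaling hypothesis and one-dimensional simulations, that $\varepsilon$ only rescales time by the factor $(1+\varepsilon)/(1-\varepsilon)$. We prove this superscaling for individual samples, with no scaling hypothesis. On networks of any dimension, it holds for time-smoothed distributions, in total variation, if and only if the flight in progress at time $t$ is $o(t)$. On the line, the error is bounded by the mean square displacement divided by $t^2$, with a constant independent of the sample and of $\varepsilon$. For Lévy spacings with $\alpha<1$ the mean error is exactly of order $t^{-\alpha^2/(1+\alpha)}$, and the disorder-averaged law obeys superscaling without time smoothing. In higher dimensions we prove superscaling for product and Sierpinski quasi-lattices, and we give two counterexamples to its unrestricted validity.

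## I. Introduction

Light in a Lévy glass alternates between scattering events and long flights through transparent regions [1]. Since these regions are fixed in the sample, successive flights are correlated. The simplest model is a particle moving at constant speed among point scatterers on a line, with spacings whose tail decays as $r^{-\alpha}$ [2–4].

Burioni, di Santo, Lepri and Vezzani [5] let each scatterer transmit with probability $(1+\varepsilon)/2$. They proposed that the scaling function of the walk does not depend on $\varepsilon$, and that the scaling length is multiplied by

$$A_\varepsilon=\begin{cases}a^{1/(1+\alpha)},&\alpha<1,\\ a^{1/2},&\alpha>1,\end{cases}\qquad a=\frac{1+\varepsilon}{1-\varepsilon}. \tag{1}$$

They derived Eq. (1) by assuming this *superscaling* property, which they tested numerically. They also conjectured that it extends to higher dimensions and to other local changes of the dynamics.

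Later rigorous work on the line includes a quenched central limit theorem [6], an annealed limit theorem for $\alpha<1$ [7], and precise large deviations for finite mean spacing [8]. These papers treat independent steps between scatterers, which for the present model means $\varepsilon=0$. The ratio $a$ of transmission to reflection goes back to Landauer [9], and it appears in the continuum limit of an averaged environment [10]. Higher-dimensional Lévy packings have been studied by scaling arguments and simulations [11,12]. On a fixed finite graph, Markov chains on the edges are known as singular limits of fast transport or diffusion [13,14], and parabolic limits of damped waves have been analyzed [15]. To our knowledge, none of these works gives a criterion for superscaling, or an estimate that is uniform in the geometry.

In the following we show that superscaling does not require a scaling limit. We compare the walk, in the same sample, with a trap model of Bouchaud type [16] in which $\varepsilon$ only sets the unit of time. The comparison uses the perturbed test function method [17], with a corrector that is explicit on every network.

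Section II defines the models and states the results. Section III treats general networks, Section IV the line, and Section V random Lévy structures. Section VI deals with higher dimensions, and Section VII contains our conclusions.

## II. Lévy walks on quenched networks

A network is a locally finite graph without loops, whose edges are segments of lengths $\ell_e\ge r_0>0$. Its vertices are the scatterers. The walker has unit speed and leaves a vertex $o$ along a uniformly chosen edge. When it reaches a vertex $v$ along $e$, it continues along $e'$ with probability $S_v(e,e')$. We take each $S_v$ symmetric and stochastic, with entries at least $\kappa>0$. The position at time $s$ is $X_s$ and the current edge is $e_s$.

As in circuit theory, the *admittance* of a scatterer is

$$Y_v=(1-S_v)(1+S_v)^{-1}. \tag{2}$$

It is symmetric and has zero row sums. We consider only rules for which its off-diagonal entries are nonpositive.

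The main example is the *transmittance rule*

$$S_v=(1+\varepsilon)\Pi_v-\varepsilon 1,\qquad Y_v=a(1-\Pi_v). \tag{3}$$

Here all entries of $\Pi_v$ equal the inverse of the degree of $v$. If the maximal degree is $n\ge2$, the allowed range is $-1<\varepsilon<1/(n-1)$. On the line, Eq. (3) is the model of Ref. [5].

The associated *trap model* is the Markov chain on edges with generator

$$(\mathcal Lw)_e=-\frac1{\ell_e}\sum_{v\in e}(Y_vw)_e . \tag{4}$$

It starts from a uniformly chosen edge at $o$, and its position is taken uniform on the current edge. Multiplying all admittances by $b$ speeds it up by the factor $b$.

In a fixed sample the law of $X_s$ is purely atomic, so some smoothing is needed to compare densities. A *window* is a $C^3$ probability density $\chi$ on $[0,\infty)$ with

$$[\chi]=\max_{0\le k\le3}\ \sup_{s\ge0}\ e^s|\chi^{(k)}(s)|<\infty .$$

Windows can be arbitrarily narrow. Let $P_t^\chi$ and $Q_t^\chi$ be the spatial densities of the walk and of the trap model at a random time with density $\chi_t(s)=\chi(s/t)/t$. We omit the superscript when $\chi(s)=e^{-s}$. The symbol $\|\cdot\|$ denotes the $L^1$, or total variation, norm.

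Throughout, $\lambda=1/t$ and $\theta$ is an independent exponential time of mean $t$. The relevant small parameter is

$$\delta(t)=E[m],\qquad m=\min(1,\ell_{e_\theta}/t). \tag{5}$$

Thus $\delta(t)\to0$ means that the flight in progress is $o(t)$ in probability. We write $E$ for averages over trajectories and $\mathbb E$ when the disorder is also averaged.

**Theorem 1 (any network).** *Let a second rule, marked by primes, have admittances $Y'_v=bY_v$ with $b\ne1$. For all $t>0$,*

$$\|P_t^\chi-Q_t^\chi\|\le C[\chi]\,\delta(t)^{1/2}, \tag{6}$$

$$\min\big(\|P_t-Q_t\|,\ \|P_t-P'_{t/b}\|\big)\ge c\,E[m^2]\ge c\,\delta(t)^2, \tag{7}$$

$$\delta'(t/b)\le C\,\delta(t)^{1/10}. \tag{8}$$

*The positive constants depend only on $\kappa$, $\kappa'$ and $b$. Consequently, superscaling,*

$$\|P_t^\chi-P'^{\chi}_{t/b}\|\to0\quad\text{for every window},$$

*holds if and only if $\delta(t)\to0$.*

The last statement follows from Eqs. (6)–(8) because $Q'^\chi_{t/b}=Q^\chi_t$. For rule (3), superscaling reads $\|P^\chi_{\varepsilon,t}-P^\chi_{0,at}\|\to0$. By Eq. (8), it suffices to check the criterion at $\varepsilon=0$.

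On the line the bound is stronger, and it is uniform in the transmittance.

**Theorem 2 (the line).** *There is an absolute constant $C$ such that, for every arrangement of scatterers, every $\varepsilon\in(-1,1)$ and every $t>0$,*

$$\|P^\chi_{\varepsilon,t}-Q^\chi_{0,at}\|\le C[\chi]\,\frac{E[X_\theta^2]}{t^2}. \tag{9}$$

*If the scatterer positions satisfy $\log|x_k|/\log|k|\to\gamma<\infty$ as $|k|\to\infty$, then for fixed $\varepsilon$ and $\chi$,*

$$\|P^\chi_{\varepsilon,t}-P^\chi_{0,at}\|\le t^{-1/\gamma+o(1)} . \tag{10}$$

A *random Lévy structure* has independent spacings with $\Pr(\ell>r)=(r_0/r)^\alpha$ for $r\ge r_0$. We show below that Eq. (10) applies, with $\gamma=\max(1,1/\alpha)$, to almost every such sample and to the Cantor quasi-lattices of Ref. [5].

**Theorem 3 (random structures).** *Let $0<\alpha<1$ and $\varepsilon\ne0$. For large $t$,*

$$c\,t^{-\alpha^2/(1+\alpha)}\le\mathbb E\|P_{\varepsilon,t}-P_{0,at}\|\le C\,t^{-\alpha^2/(1+\alpha)} . \tag{11}$$

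*Moreover, the disorder-averaged law $\bar P_\varepsilon(t)$ of $X_t$, with no time smoothing, satisfies*

$$\|\bar P_\varepsilon(t)-\bar P_0(at)\|\to0. \tag{12}$$

Equation (12) proves the superscaling claim of Ref. [5] for $\alpha<1$. Any scaling form valid at $\varepsilon=0$ with length $t^{1/(1+\alpha)}$, weakly or in $L^1$, holds for all $\varepsilon$ with the same function and with the prefactor (1).

## III. Transmittance and trap models

This section proves Theorem 1. Flight $i\ge0$ starts at time $T_i$ and has length $\ell_i$. We set $m_i=\min(1,\lambda\ell_i)$.

### A. The corrector

Write $\operatorname{osc}$ for maximum minus minimum over the edges at a vertex. Since $\operatorname{osc}(S_v\phi)\le(1-\kappa)\operatorname{osc}\phi$, we have $\operatorname{osc}((1+S_v)\phi)\ge\kappa\operatorname{osc}\phi$. In particular $1+S_v$ is invertible.

Let $h$ be a function on edges and put $\phi=(1+Y_v)h=2(1+S_v)^{-1}h$. Then

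$$S_v\phi=(1-Y_v)h,\qquad |Y_vh|=\tfrac12|(1-S_v)\phi|\le\tfrac12\operatorname{osc}\phi\le\frac2\kappa\sup|h|. \tag{13}$$

During a flight along $e$ from $v$ to $v'$, let $j[h]$ vary linearly with position, from $(Y_vh)_e$ at departure to $-(Y_{v'}h)_e$ at arrival. By Eq. (4), its slope is $(\mathcal Lh)_e$.

For a time-dependent $h(e,s)$, define

$$\Phi_s=h(e_s,s)+j_s[h].$$

Just before a collision, $\Phi$ is a component of $(1-Y_v)h$. Just after it, $\Phi$ is a component of $(1+Y_v)h$. By Eq. (13), the jump has conditional mean zero. Between collisions,

$$\dot\Phi_s=\dot h+\mathcal Lh+j_s[\dot h]. \tag{14}$$

Hence $\Phi$ minus the integral of (14) is a martingale. Its initial mean is $\bar h_o$, the average of $h(\cdot,0)$ over the edges at $o$, because $Y_o$ has zero column sums.

**Lemma.** *Let $A$ be a set of edges, possibly empty, and let $\tau$ be the first time at which a flight in $A$ starts. Suppose that $|h|\le e^{-\lambda s}$ and $|\dot h|\le\lambda e^{-\lambda s}$ everywhere, and that $|\mathcal Lh|\le2\lambda e^{-\lambda s}$ outside $A$. Then*

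$$\lambda E\int_0^\tau|j_s[h]|\,ds\le C\big(E[m;\,\theta<\tau]\big)^{1/2}. \tag{15}$$

*Proof.* Both $j$ and $\Phi$ are bounded by $Ce^{-\lambda s}$. Along flights before $\tau$, their time derivatives are bounded by $C\lambda e^{-\lambda s}$.

Let $V_i$ be the conditional variance of the jump of $\Phi$ at $T_i$. The process $e^{\lambda s}\Phi_s^2$ is bounded, and its total variation along flights before $\tau$ is at most $C$. Its conditional mean jump at $T_i$ is $e^{\lambda T_i}V_i$. Summing increments up to $\min(\tau,T_n)$ and letting $n\to\infty$ gives

$$E\sum_{i\ge1:\,T_i\le\tau}e^{\lambda T_i}V_i\le C.$$

Every outgoing edge has probability at least $\kappa$, so $V_i\ge\frac\kappa2(\operatorname{osc}\phi)^2$. By Eq. (13), the value $j_i$ of $j$ at the start of flight $i\ge1$ satisfies $j_i^2\le V_i/(2\kappa)$. Since $j_0$ is bounded,

$$E\sum_{T_i<\tau}e^{\lambda T_i}j_i^2\le C. \tag{16}$$

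For each flight before $\tau$,

$$\lambda\int_{T_i}^{T_{i+1}}|j_s|\,ds\le m_i|j_i|+Cm_i^2e^{-\lambda T_i}.$$

When $\lambda\ell_i\le1$ this follows from the bound on the derivative of $j$. Otherwise it follows from the bound on $j$ itself.

Given the trajectory, $\theta$ falls in flight $i$ with probability $e^{-\lambda T_i}(1-e^{-\lambda\ell_i})\ge\frac12m_ie^{-\lambda T_i}$. Therefore

$$E\sum_{T_i<\tau}m_i^2e^{-\lambda T_i}\le2E[m;\,\theta<\tau]. \tag{17}$$

Equations (16) and (17) and the Cauchy–Schwarz inequality give Eq. (15). ∎

### B. Upper bound

Let $f$ be a function on the network with $|f|\le1$, and let $\bar f_e$ be its average on $e$. Our estimates are linear in $\chi$, so we may normalize $[\chi]=1$. Set

$$w(\cdot,s)=\int_0^\infty\chi_t(s+u)\,e^{u\mathcal L}\bar f\,du .$$

Then $\dot w+\mathcal Lw=-\chi_t\bar f$ and $\bar w_o=\int f\,Q_t^\chi$. Since $e^{u\mathcal L}$ is a Markov semigroup,

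$$|\partial_s^kw|\le\lambda^ke^{-\lambda s}\quad(k\le3),\qquad |\mathcal L\partial_s^kw|\le2\lambda^{k+1}e^{-\lambda s}\quad(k\le2). \tag{18}$$

Integrating Eq. (14) with $h=w$ over all times yields the exact identity

$$\int f\,(P_t^\chi-Q_t^\chi)=E\int_0^\infty j_s[\dot w]\,ds+E\int_0^\infty\chi_t(s)(f-\bar f)(X_s)\,ds. \tag{19}$$

The Lemma, with $h=\dot w/\lambda$ and $A$ empty, bounds the first term by $C\delta^{1/2}$.

In the second term, $f-\bar f$ integrates to zero over each flight. Flight $i$ therefore contributes at most $2m_i^2e^{-\lambda T_i}$: we use the bound on $\chi_t'$ if $\lambda\ell_i\le1$, and the bound on $\chi_t$ otherwise. By Eq. (17) the sum is at most $4\delta$. Taking the supremum over $f$ proves Eq. (6).

### C. Lower bound

Inside an edge, the two directional components of $p=P_t$ are nonnegative multiples of $e^{-\lambda x}$ and $e^{\lambda x}$. Thus $\partial_x^2p=\lambda^2p$ and $|\partial_xp|\le\lambda p$. Similarly, $q=P'_{t/b}$ satisfies $\partial_x^2q=b^2\lambda^2q$. The density $q=Q_t$ satisfies the same equation with $b=0$.

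Divide the edge into equal pieces of length $z$, with $\frac12\min(1,\lambda\ell_e)\le\lambda z\le1$. On a piece $[0,z]$ take $\varphi=\sin^2(\pi x/z)$. Two integrations by parts give

$$\int(p-q)(\varphi''-b^2\lambda^2\varphi)\,dx=(1-b^2)\lambda^2\int p\,\varphi\,dx .$$

On the piece, $p$ varies by a factor smaller than 3, so $\int p\varphi\ge\frac16\int p$. Also $|\varphi''-b^2\lambda^2\varphi|\le(2\pi^2+b^2)/z^2$. Hence

$$\int|p-q|\,dx\ge\frac{|1-b^2|}{6(2\pi^2+b^2)}\,(\lambda z)^2\int p\,dx .$$

Summing over pieces and edges proves Eq. (7).

### D. Independence of the criterion from the rule

Let $\delta_*$ be the quantity (5) for the trap model. Equation (6) gives $\delta_*\le C\delta^{1/2}$. We now prove a converse.

Fix $\eta\in(0,1]$. Let $A$ consist of the edges longer than $\eta t$, and let $\tau_\eta$ be the first time at which the walker starts a flight in $A$. Splitting according to whether $\theta<\tau_\eta$, and considering that first flight, gives

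$$\tfrac12\eta^2Ee^{-\lambda\tau_\eta}\le\delta\le\eta+Ee^{-\lambda\tau_\eta}. \tag{20}$$

Let $u_e$ be the probability that the trap model, started at $e$, reaches $A$ before time $\theta$. Then $u=1$ on $A$ and $\mathcal Lu=\lambda u$ elsewhere. Take $h=e^{-\lambda s}u$. Before $\tau_\eta$, the drift (14) equals $-\lambda j[h]$.

On an edge of $A$ the function $u$ is maximal, so $(Y_vu)_e\ge0$ by the sign condition on $Y_v$. Thus $\Phi\ge e^{-\lambda\tau_\eta}$ just after $\tau_\eta$. Optional stopping and the Lemma give

$$Ee^{-\lambda\tau_\eta}\le\bar u_o+C\eta^{1/2}.$$

The trap model leaves an edge of $A$ at rate at most $C\lambda/\eta$. Having reached $A$ before $\theta$, it is therefore on that same edge at time $\theta$ with probability at least $c\eta$. This gives $\delta_*\ge c\eta^2\bar u_o$.

Inserting these bounds in Eq. (20) and choosing $\eta=\delta_*^{2/5}$, we obtain $\delta\le C\delta_*^{1/5}$. Apply this to the primed rule at time $t/b$. Since $\delta'_*(t/b)\le\max(1,b)\,\delta_*(t)$, Eq. (8) follows, and Theorem 1 is proved.

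Equation (20) also gives a practical form of the criterion:

$$\delta(t)\to0\iff\tau_\eta/t\to\infty\ \text{ in probability for every }\eta\in(0,1]. \tag{21}$$

## IV. Transmittance and Lévy walks on the line

Let the scatterers be at $x_k$, with $x_0=0$, and let $\sigma_s=\pm1$ be the velocity. The corrector takes the form

$$j_s[h]=\sigma_s\,G[h](X_s).$$

Here $G[h]$ is continuous and piecewise linear, with slope $\mathcal Lh$. Its value at $x_k$ is $a/2$ times the jump of $h$ across $x_k$. Both terms in Eq. (19) can now be integrated by parts along the trajectory. We again normalize $[\chi]=1$.

**The second term.** Let $F''=f-\bar f$ with $F(0)=F'(0)=0$. Then $|F(x)|\le x^2$, and $F'$ vanishes at every scatterer. The function $s\mapsto F(X_s)$ is therefore $C^1$, with second derivative $(f-\bar f)(X_s)$. The second term equals $E\int\chi_t''F(X_s)\,ds$, which is at most $\lambda^2E[X_\theta^2]$ in modulus.

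**The first term.** Put $I(x,s)=\int_0^xG[\dot w](y,s)\,dy$. Then $j_s[\dot w]=\frac d{ds}I(X_s,s)-(\partial_sI)(X_s,s)$, and the total derivative integrates to zero.

Define $g(x,s)=\lambda^{-2}e^{\lambda s}G[\ddot w](x,s)$. By Eq. (18), $|\partial_xg|\le2\lambda$. The first term is thus bounded by

$$\lambda\sup_s|g(0,s)|\;E|X_\theta|+\lambda^2E[X_\theta^2]. \tag{22}$$

It remains to bound $g(0,s)$. Fix $s$, and set $y=\min(1,|g(0,s)|)$ and $L=y/(4\lambda)$. We may assume $y>0$.

On $[-L,L]$ the function $g$ has constant sign and $|g|\ge y/2$. The sum of $g(x_k,s)$ over consecutive scatterers telescopes, and Eq. (18) bounds it by $a$. Hence $[-L,L]$ contains at most $2a/y$ scatterers.

Let $p^\pm$ be the directional components of $p=P_t$, and let $J=p^+-p^-$. Passages through a point inside a gap alternate in direction. So $J/\lambda$ is the mean of an alternating sum of decreasing terms $e^{-\lambda s}$, and $|J|\le\lambda$. Inside the gaps, $\partial_xp=-\lambda J$.

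At a scatterer, let $u_L$ and $u_R$ be the densities incoming from the left and right. The scattering rule gives

$$p(x_k^+)-p(x_k^-)=-(1-\varepsilon)(u_L-u_R),\qquad J(x_k^+)+J(x_k^-)=(1+\varepsilon)(u_L-u_R).$$

These relations also hold at the origin, where the symmetric source cancels. Each jump of $p$ is therefore at most $2\lambda/a$.

The oscillation of $p$ on $[-L,L]$ is consequently at most $2L\lambda^2+4\lambda/y$. Its average there is at most $1/(2L)$. Thus $p\le7\lambda/y$ on this interval, and

$$E|X_\theta|\ge\int_0^{y/(14\lambda)}\Big(1-\frac{14\lambda x}y\Big)dx=\frac y{28\lambda}.$$

If $28\lambda E|X_\theta|<1$, then $y<1$, so $|g(0,s)|\le28\lambda E|X_\theta|$ for all $s$. The right side of Eq. (19) is then at most $30\lambda^2E[X_\theta^2]$. In the opposite case $\lambda^2E[X_\theta^2]\ge28^{-2}$, and the trivial bound 2 suffices. This proves Eq. (9).

**Regular growth.** Choose the function on gaps

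$$W(x)=\frac2a\sum_{x_k\text{ between }0\text{ and }x}|x_k| .$$

It satisfies $G[W](x)=x$ and $\mathcal LW=1$. Only finitely many gaps can be reached by time $s$, so Eq. (14) applies and gives

$$E[W(X_s)+\sigma_sX_s]=s .$$

In particular $EW(X_s)\le2s$.

Suppose that $|x_k|=|k|^{\gamma+o(1)}$, where necessarily $\gamma\ge1$. On the $k$th gap, $W\ge|k|^{1+\gamma+o(1)}$. Hence $|x|^{1+\beta}\le C(1+W(x))$ for any $0<\beta<1/\gamma$. Since $|X_s|\le s$, we get $E[X_s^2]\le Cs^{1-\beta}(1+s)$. Applying Eq. (9) to both walks proves Eq. (10).

For a Cantor quasi-lattice, continued symmetrically about the origin, generation $N$ has of order $n_r^N$ scatterers and length $\max(n_r,n_u)^{N+o(N)}$. With $\alpha=\log n_r/\log n_u$ this gives $\gamma=\max(1,1/\alpha)$.

The same value holds for almost every random sample. The upper bound on $|x_k|$ is the Marcinkiewicz–Zygmund strong law. The lower bound follows from $|x_k|\ge r_0|k|$ and from the Borel–Cantelli lemma applied to the largest of the first $k$ gaps.

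## V. Random Lévy structures

We now prove Theorem 3. Constants may depend on $\alpha$, $r_0$ and $\varepsilon$. Label the gaps $k=\pm1,\pm2,\dots$ outward from the origin, and denote their lengths by $\ell_k$. Let $s_k$ be the time of first entrance into gap $k$, and set

$$\rho_n=\min(s_n,s_{-n}),\qquad K=t^{\alpha/(1+\alpha)}.$$

The sequence of gaps crossed is independent of their lengths. If $h$ increases by one from each gap to the next, then $h+\sigma a/2$ is a martingale. Optional stopping gives two facts:

- **(F1)** A walker arriving at the first of $n$ consecutive scatterers passes all of them, before returning to the gap it came from, with probability $a/(a+n)$.
- **(F2)** For $k,n\ge1$, $\Pr(s_{-n}<s_k)\le(k+a)/n$.

By (F1), the number $N_k$ of crossings of gap $k$ before $\rho_n$ has mean at most $1+2n/a$. Using $\mathbb E\min(1,y\ell)\le Cy^\alpha$ and Jensen's inequality, we find

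$$\Pr(\rho_n>u)\le\sum_{|k|<n}\mathbb E\min(1,N_k\ell_k/u)\le Cn^{1+\alpha}u^{-\alpha}. \tag{23}$$

### A. The size of the corrections

We first show that the mean number of gaps explored is of order $K$:

$$cK\le\sum_k\mathbb Ee^{-\lambda s_k}\le\sum_k\mathbb Ee^{-\lambda s_k/2}\le CK. \tag{24}$$

For the lower bound, take $n=\lceil K\rceil$ and $u=Bt$ in Eq. (23). For large fixed $B$, at least $K$ gaps are entered by time $Bt$ with probability at least $1/2$.

For the upper bound, group the gaps on each side into blocks of $2\lceil K\rceil$. Consider the time spent in a block between first entering it and first entering the next one. Under the averaged law, these times are independent along each side.

With probability at least $c$, the first half of a block contains a gap longer than $K^{1/\alpha}$. By (F1), that gap is crossed at least $K$ times with probability at least $(1+a/K)^{-K}\ge e^{-a}$. Each block time is therefore at least $K^{1+1/\alpha}=t$ with probability bounded below. So $\mathbb Ee^{-\lambda s_k/2}$ decays geometrically in the number of blocks, which proves Eq. (24).

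The distance $|X_\theta|$ is at most $\theta$, and at most the total length of the gaps entered. Hence

$$\lambda^2X_\theta^2\le(1+\lambda\theta)^2\sum_k\mathbf 1_{\{s_k<\theta\}}\min(1,\lambda\ell_k).$$

The time $s_k$ is independent of $\ell_k$, and $E[(1+\lambda\theta)^2;\,\theta>s]\le Ce^{-\lambda s/2}$. Equation (24) then gives

$$\lambda^2\,\mathbb E[X_\theta^2]\le CKt^{-\alpha}=Ct^{-\alpha^2/(1+\alpha)}.$$

This agrees with the moment exponent predicted in Ref. [4]. Theorem 2, applied to both walks, now gives the upper bound in Eq. (11), for every window.

For the lower bound, consider the events that $\ell_k>t$ and that $\theta$ falls in the first crossing of gap $k$. They are disjoint, and $m=1$ on each. Therefore

$$\mathbb E[m^2]\ge\tfrac12\Pr(\ell>t)\sum_k\mathbb Ee^{-\lambda s_k}\ge cKt^{-\alpha}.$$

Equation (7) completes the proof of Eq. (11).

### B. Removing the time window

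Consider the gaps on the side of the origin opposite to the walker at time $t$. Let $H_t$ be the largest total time spent in one of them, with $H_t=0$ if none was visited. We claim that for $s>0$,

$$\|\bar P_\varepsilon(t+s)-\bar P_\varepsilon(t)\|\le2\,\mathbb E\min(1,2s/H_t). \tag{25}$$

Fix the sequence of flights up to and including the one in progress, and suppose it visits the opposite side. Its probability does not depend on the lengths. Let $k$ be the opposite gap, crossed $N_k$ times, for which $N_k\ell_k=H_t$. It is unique for almost all lengths.

Replace $\ell_k$ by $\ell_k+s/N_k$. The same gap remains the maximizer, so this map of the lengths is injective. It is piecewise a translation, so it preserves Lebesgue measure. It delays the current flight by $s$ and leaves the endpoints of that flight unchanged. The new position at time $t+s$ is therefore the old position at time $t$.

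The probability density of the lengths is multiplied by $(1+s/H_t)^{-1-\alpha}\ge1-2s/H_t$. Summing over sequences of flights gives, for every Borel set $U$,

$$\bar P_\varepsilon(t+s)(U)\ge\mathbb E\big[(1-2s/H_t)_+;\,X_t\in U\big].$$

This implies Eq. (25).

Next we show that $t/H_t$ is tight as $t\to\infty$. Fix a small $\beta>0$, put $n=\lceil\beta K\rceil$, and select the longest of the first $\lceil\beta n\rceil$ gaps on the right. For large $t$, each of the following fails with a probability that tends to zero with $\beta$:

1. We have $\rho_n\le t$, by Eq. (23).
2. The selected gap is longer than $\beta(\beta n)^{1/\alpha}$. The failure probability is at most $\exp[-(r_0/\beta)^\alpha]$.
3. It is entered before $\rho_n$, by (F2).
4. It is then crossed at least $\beta n$ times before $\rho_n$. By (F1), each crossing is the last with probability at most $2a/n$.

When all four hold, the walker has spent at least $\beta^{3+2/\alpha}t$ in that gap by time $t$. The same argument applies on the left, and tightness follows.

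Finally, choose a window supported in $[1,1+\zeta]$. By Eq. (25) and tightness,

$$\lim_{\zeta\to0}\ \limsup_{t\to\infty}\ \|\bar P_\varepsilon(t)-\mathbb EP^\chi_{\varepsilon,t}\|=0,$$

and likewise at $\varepsilon=0$. For fixed $\zeta$, Section V A gives $\mathbb E\|P^\chi_{\varepsilon,t}-P^\chi_{0,at}\|\to0$. The triangle inequality proves Eq. (12).

## VI. Higher dimensions

In the Euclidean structures below, edges join consecutive scatterers along lines parallel to the axes. In the first three examples we use rule (3) and check the criterion at $\varepsilon=0$, where the scatterers visited form a simple random walk.

### A. Product quasi-lattices

*Superscaling holds on $\Lambda_1\times\dots\times\Lambda_d$ whenever each factor satisfies the growth condition of Theorem 2.* This includes Cantor factors and almost all random factors, for every $d$ and all $\alpha>0$.

Each factor has $\delta\to0$, by Eqs. (7) and (10). The flights parallel to axis $i$ form the one-dimensional walk on $\Lambda_i$, and the other flights only delay it. Thus $\tau_\eta$ for the product is at least the minimum of the $d$ one-dimensional times. Equation (21) gives the result.

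### B. Sierpinski quasi-lattices

We consider a lattice version of the packings of Ref. [11]. Take $n_r$ even, with $2\le n_r<n_u$. Call the middle $n_u-n_r$ digits in base $n_u$ *central*. A point of $\{0,1,\dots\}^d$ is a scatterer unless, at some digit position, all its coordinates have a central digit. The walker starts at the origin. Put $\alpha=\log n_r/\log n_u$.

*Superscaling holds in every dimension if $\alpha>1/2$.* This includes the standard carpet, $n_u=3$ and $n_r=2$.

An edge longer than one has length $(n_u-n_r)n_u^k+1$ for some $k$. Along its direction, both endpoints have coordinate at least $n_u^k-1$. A coordinate hyperplane whose level has no central digit consists entirely of scatterers, so no flight jumps over it. There are $n_r^k-1$ such levels in $[1,n_u^k-1]$. For large $t$, edges longer than $\eta t$ therefore lie at graph distance at least $c(\eta t)^\alpha$ from the origin.

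The Carne–Varopoulos bound [18] states that a simple random walk from $o$ is at a vertex $v$ after $n$ steps with probability at most

$$2\sqrt{\deg v/\deg o}\;e^{-\operatorname{dist}(o,v)^2/2n}.$$

By time $Bt$ the walker has completed at most $Bt$ flights and can reach at most $(Bt+1)^d$ sites. For fixed $B$ and $\eta$,

$$\Pr(\tau_\eta\le Bt)\le Ct^{d+1}\exp(-ct^{2\alpha-1})\to0 .$$

Equation (21) applies.

### C. Failure caused by long flights

Give the edges of $\mathbb Z^d$ independent Lévy optical lengths with $\alpha<1$. *For $d\ge3$ and $\varepsilon\ne0$,*

$$\liminf_{t\to\infty}\mathbb E\|P_{\varepsilon,t}-P_{0,at}\|>0 .$$

The number of distinct sites visited by the walk grows linearly in the number of steps, by the law of large numbers of Ref. [19]. Hence the first $n=\lceil t^\alpha\rceil$ flights use at least $cn$ distinct edges with probability tending to one. With probability bounded below, one of these edges is longer than $t$.

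The remaining flights among the first $n$ have mean total length at most $n\,\mathbb E[\ell;\,\ell\le t]\le Ct$. So for large fixed $B$, the probability of $\tau_1\le Bt$ stays positive. Equations (20) and (7) give the claim.

### D. Failure caused by the scattering rule

Another natural extension of the transmittance lets the walker continue straight with probability $\varepsilon\in[0,1)$, and otherwise choose a uniform direction. In the plane, the admittance has eigenvalue $a$ on vectors odd under reversal of direction, and $1/a$ on even vectors of zero sum. Admittances for different $\varepsilon$ are then not proportional. *For this rule superscaling can fail even with bounded flights.*

Place scatterers at the points of $\mathbb Z^2$ with $y-x\equiv0$ or $1\pmod3$. The two classes alternate along the walk. If flight $n$ has direction $(u_x,u_y)$, its displacement is

$$\tfrac32(u_x,u_y)+\tfrac12(-1)^n(u_x^2,-u_y^2).$$

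The increments of the diagonal coordinates are therefore

$$\Delta(x-y)=\tfrac32(u_x-u_y)+\tfrac12(-1)^n,\qquad \Delta(x+y)=\tfrac32(u_x+u_y)+\tfrac12(-1)^n(u_x^2-u_y^2).$$

The functions $u_x\pm u_y$ and $u_x^2-u_y^2$ are centered and orthonormal. Each has autocorrelation $\varepsilon^{|k|}$ at lag $k$, and their cross-correlations vanish. Since $\sum_k(\pm\varepsilon)^{|k|}=a^{\pm1}$, the asymptotic variances per flight are $9a/4$ and $9a/4+1/(4a)$.

The mean flight time is $3/2$. By the functional central limit theorem for finite Markov chains, $X_t/\sqrt t$ tends to a Gaussian whose principal variances have ratio

$$1+\frac1{9a^2}.$$

This ratio depends on $\varepsilon$, and no change of the units of length or time can remove it.

## VII. Conclusions

Superscaling is a property of individual samples. Local scattering rules with proportional admittances differ asymptotically by a change of time exactly when the flight in progress is short compared with the elapsed time. No self-similarity or statistical assumption is needed.

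On the line, the deviation from the trap model is controlled by the mean square displacement over $t^2$, uniformly in the transmittance. For random Lévy structures with $\alpha<1$ this bound has the correct order, $t^{-\alpha^2/(1+\alpha)}$. The slow decay at small $\alpha$ should be taken into account when data at different scattering lengths are collapsed.

In higher dimensions, the conjecture of Ref. [5] holds for rule (3) on product quasi-lattices and on the standard Sierpinski structures, but it is false without restrictions. We have not checked the criterion for Sierpinski structures with $\alpha\le1/2$, and we do not claim that the exponents in Eqs. (6) and (8) are optimal. Media with a continuum of flight directions are not covered by our proofs.
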